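\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Small singular values of sparse rectangular matrices]{Small singular values of sparse random rectangular matrices: Optimal rigidity and a second source of outliers}
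\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the bi-adjacency matrix of the bipartite Erd\H{o}s--R\'enyi graph $\mathbb G(n,m,p)$, where $n=\lfloor\gamma m\rfloor$, and put $N=n+m$ and $d=p\sqrt{nm}$. For $d=b\log N$, Dumitriu, Wang, Wang and Zhu located the singular values to the left of the Mar\v{c}enko--Pastur bulk under two lower bounds on $b$. We treat every $\gamma>1$ and the whole range $1\le d=O(\log N)$. The squared left outliers equal an explicit function of the ordered column degrees up to an error of order one, uniformly up to the edge of the bulk. This is optimal: we find the limit law of the smallest singular values whenever $d=b\log N$, $np>\log N$ and they are outliers. When $np/\log N$ stays below one, a second mechanism takes over. The smallest positive singular value of $A$ then comes from a path of nearly empty columns joined by heavy rows. We determine it through a variational problem, and show that it is asymptotic to a constant times $np/\log N$ whenever $1\ll np\ll\log N$.
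\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an $n\times m$ matrix with independent Bernoulli$(p)$ entries. It is the bi-adjacency matrix of a random bipartite graph $G$, whose vertices we call \emph{rows} and \emph{columns}. Put
\[
N=n+m,\qquad d_1=mp,\qquad d_2=np,\qquad d=\sqrt{d_1d_2}.
\]
Rows have mean degree $d_1$ and columns have mean degree $d_2$. If $n>m$ are proportional and $1\ll d\ll N$, the squared singular values follow a rescaled Mar\v{c}enko--Pastur law with left edge
\[
E_-=(\sqrt{d_2}-\sqrt{d_1})^2 .
\]
Once $d$ is of order $\log N$ or smaller, some of them can fall into the gap $[0,E_-)$. These \emph{left outliers} are the subject of this paper.

\subsection{Formulation of the problems}
The following setting is used throughout.

\begin{assumption}\label{ass}
The constants $\gamma>1$ and $b>0$ are fixed, $n=\lfloor\gamma m\rfloor$, and $1\le d\le b\log N$. The matrix $Y$ is either $A$ or $A-\E A$.
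\end{assumption}

Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $Y^\top Y$, and let $D_{(1)}\le\dots\le D_{(m)}$ be the column degrees. Define $J(x)=x\log x-x+1$, $k_c=d_2-d$, and
\begin{equation}\label{eq:Lambda}
\Lambda(k)=k\Big(1-\frac{d_1}{d_2-k}\Big)\quad(0\le k\le k_c),\qquad \Lambda(k)=E_-\quad(k\ge k_c).
\end{equation}

Dumitriu, Wang, Wang and Zhu \cite[Theorems 1.7 and 1.10]{DWWZ} consider $Y=A-\E A$ and $d=b\log N$, and assume
\begin{equation}\label{eq:old}
b>\sqrt\gamma\qquad\text{and}\qquad b>\sqrt\gamma/J(\sqrt\gamma).
\end{equation}
They show that the normalized singular value $\sqrt{\mu_j/d}$ is within $O(\sqrt{\log d/d})$ of $\sqrt{\Lambda(D_{(j)})/d}$, provided this prediction is at distance at least $(\log d/d)^{1/8}$ from the bulk. The other singular values exceed the edge minus $(\log d/d)^{1/8}$. Three questions remain.
\begin{enumerate}
\item Does the description survive without \eqref{eq:old}, and for $d\ll\log N$?
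\item What is its true accuracy, and how does the smallest singular value fluctuate?
\item Are single columns of low degree the only source of left outliers?
\end{enumerate}

\subsection{Emergence of left outliers}
We begin with the first-order picture, which is a consequence of Theorem~\ref{thm:rigid} below. For $b>\gamma^{-1/2}$ let $\alpha\in(0,1)$ solve $b\sqrt\gamma J(\alpha)=1$, and put $\alpha=0$ otherwise. Then $\alpha<1-\gamma^{-1/2}$ if and only if
\[
b<l^\star:=\big[\sqrt\gamma\,J(1-\gamma^{-1/2})\big]^{-1}.
\]
This is the threshold called $l_2^\star$ in \cite{DWWZ}.

\begin{theorem}[Emergence]\label{thm:emerge}
Let $d=b\log N$. In probability,
\[
\frac{\mu_1}{d}\longrightarrow
\begin{cases}(\gamma^{1/4}-\gamma^{-1/4})^2,& b\ge l^\star,\\[2pt]
\sqrt\gamma\,\alpha\big(1-\frac1{\gamma(1-\alpha)}\big),& b<l^\star.\end{cases}
\]
\end{theorem}

\subsection{Quantitative characterization of outlier locations}

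\begin{theorem}[Optimal rigidity]\label{thm:rigid}
Under Assumption~\ref{ass}, let
\[
\Delta=\max_{1\le j\le m}\big|\min(\mu_j,E_-)-\Lambda(D_{(j)})\big|.
\]
There are $c,C>0$, depending only on $\gamma$ and $b$, such that
\[
\E\Delta\le C\qquad\text{and}\qquad \P(\Delta>t)\le Ce^{-ct^2}\quad\text{for }0\le t\le\sqrt d .
\]
\end{theorem}

\begin{remark}
Let $d=b\log N$ with $b>\gamma^{-1/2}$, a range which contains \eqref{eq:old}. Then $D_{(1)}\ge cd$ with probability $1-N^{-c}$, so the error in the normalized singular values is $O(\Delta/d)$. It is typically of order $1/d$, and it is $O(d^{-1/2})$ with probability $1-N^{-c}$. This replaces both $\sqrt{\log d/d}$ and $(\log d/d)^{1/8}$ in \cite{DWWZ}.
\end{remark}

Let $D\sim\mathrm{Bin}(n,p)$ and $\nu(k)=m\P(D\le k)$, and let $k_*$ be the least integer with $\nu(k_*)\ge1$.

\begin{theorem}[Fluctuations]\label{thm:fluct}
Let $d=b\log N$ with $\gamma^{-1/2}<b<l^\star$. Then $m\P(D=k_*)$ is bounded away from $0$ and $\infty$. Take a subsequence along which it tends to $\lambda$. Let $(P_i)$ be a Poisson process on $\mathbb Z$ with mean $\lambda\alpha^{-j}$ at $j$, and let $(Z_i)$ be independent standard Gaussians, independent of $(P_i)$. Then the sequences
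\[
\big(D_{(j)}-k_*\big)_{j\ge1}\qquad\text{and}\qquad\Big(\frac{\mu_j-\Lambda(k_*)}{\Lambda'(k_*)}\Big)_{j\ge1}
\]
converge jointly, in finite-dimensional distributions, to the increasing rearrangements of $(P_i)$ and $(P_i-\mathfrak m+\mathfrak sZ_i)$, where
\[
\mathfrak m=\frac{\alpha^2}{(1-\alpha)(\gamma(1-\alpha)^2-1)},\qquad \mathfrak s^2=\frac{\alpha}{\gamma(1-\alpha)^2}.
\]
\end{theorem}

In particular, the limit law of $\mu_1-\Lambda(D_{(1)})$ has no atoms, and its left tail is at least Gaussian. So neither the scale nor the Gaussian form of the tail in Theorem~\ref{thm:rigid} can be improved.

\subsection{A second source of outliers}
Put $\tau=\log N/d_2$. If $\tau$ stays above $1$, then $A$ has empty columns, and the quantity of interest is its smallest \emph{positive} singular value $s_+$. Let
\[
\rho(x)=1+\frac{x}{\gamma-1}.
\]
For $x\in[1,\infty)^k$, let $\Gamma(x)$ be the largest eigenvalue of the $k\times k$ matrix with entries $\sum_{l\le\min(i,j)}\rho(x_l)$. For $\tau\ge1$ define
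\begin{equation}\label{eq:Phi}
\Phi(\tau)=\max\Big\{\Gamma(x):\ k\ge1,\ x\in[1,\infty)^k,\ k+\frac1\gamma\sum_{l=1}^kJ(x_l)\le\tau\Big\}.
\end{equation}
This function is increasing, and it is continuous away from the integers. Its continuum version is
\[
\kappa(\gamma)=\sup_{x,F}\ \frac{\int_0^1\rho(x)F^2}{\big(1+\gamma^{-1}\int_0^1J(x)\big)^2\int_0^1(F')^2},
\]
where $x\ge1$ ranges over step functions and $F\not\equiv0$ over Lipschitz functions with $F(1)=0$. It is finite because $F^2\le\int(F')^2$ and $\rho\le C(1+J)$.

\begin{theorem}[The smallest positive singular value]\label{thm:plus}
Suppose that $d\to\infty$ and $\liminf\tau>1$. For every small fixed $\omega>0$, with probability tending to one,
\begin{equation}\label{eq:sandwich}
(1-\omega)\,\Phi((1-\omega)\tau)\le s_+^{-2}\le(1+\omega)\,\Phi((1+\omega)\tau).
\end{equation}
Consequently the following limits hold in probability.
\begin{enumerate}
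\item If $\tau\to\tau_0\in(1,\infty)\setminus\mathbb N$, then $s_+\to\Phi(\tau_0)^{-1/2}$.
\item If $1\ll np\ll\log N$, then $\dfrac{\log N}{np}\,s_+\to\kappa(\gamma)^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \eqref{eq:Phi}, $k$ counts columns of degree one or two along a path, and $x_ld_1$ is the degree of the $l$th row of that path. For $1<\tau_0<2$ the path is a leaf attached to a heavy row, and
\[
s_+^2\to\frac{\gamma-1}{\gamma-1+x},\qquad\text{where }x>1\text{ solves }J(x)=\gamma(\tau_0-1).
\]
The predictions from single columns are $\Lambda(0)=0$, $\Lambda(1)=1-1/\gamma+o(1)$, and larger values. For $d=b\log N$ with $b<\gamma^{-1/2}$, \eqref{eq:sandwich} puts $s_+^2$ strictly between the first two. Hence the normalized error in Theorem~\ref{thm:rigid} has exact order $d^{-1/2}$ there, against $d^{-1}$ for $\gamma^{-1/2}<b<l^\star$. The same outliers occur for $A-\E A$, by Proposition~\ref{prop:reduce} with $L>1/b$.
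\end{remark}

\subsection{Related work}
The closest work is \cite{DWWZ}, from which the function $\Lambda$ and the threshold $l^\star$ come. For $d\gg\log N$ there are no outliers \cite{DZ}. Delocalization of eigenvectors in the same model is studied in \cite{AW}. Test vectors on trees are used in \cite{HRT} to produce small singular values of sparse matrices.

For the largest eigenvalues of the non-bipartite graph, the link with large degrees was established in \cite{BBK,ADK1,TY}. Poisson statistics were proved in \cite{ADK2,HM}. A lattice process with Gaussian displacements, as in Theorem~\ref{thm:fluct}, appears at the top of the spectrum in \cite{ADK2}.

The restrictions \eqref{eq:old} enter \cite{DWWZ} through connectivity and the Ihara--Bass formula, and we use neither. Instead we adapt the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to random covariance matrices in \cite{SV,CT}. High powers of the resolvent serve as potentials in \cite{BvH,WLZ}, and a dynamical approach to sparse resolvents is developed in \cite{HK}. We also borrow the IMS localization formula \cite{CFKS}, the notion of a tangle as used in \cite{Bor}, and Godsil's argument on inverses of trees \cite{God}.

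\subsection{Discussion of the scope}
Only the left edge is treated. The right edge and the weighted model of \cite{DWWZ} are not considered. Theorem~\ref{thm:plus} does not cover bounded $d$ or $\tau\to1$. At the other integer values of $\tau_0$ it gives only \eqref{eq:sandwich}.

\subsection{Notation}
The degree of a vertex $x$ is $D_x$, and $B_r(x)$ is the ball of radius $r$. The graph $G_t$ consists of all columns and the first $t$ rows. Its matrix is $A_t$ and its degrees are $D_x(t)$. For a set $W$ of columns, $A_W$ is the corresponding submatrix. We put
\[
\cN(z)=\#\{j:\mu_j<z\},\qquad \sn(k)=\#\{j:D_{(j)}\le k\}.
\]
Thus $\sn(k)$ is binomial with mean $\nu(k)$. To a parameter $a\in[d,d_2]$ we attach
\begin{equation}\label{eq:hg}
h=1-\frac{d_1}a\asymp1,\qquad g=\frac1{ha}\asymp\frac1d,\qquad\text{so that}\quad 1+d_1g=\frac1h .
\end{equation}
If $a=d_2-k$, then $\Lambda(k)=hk=E_--(a-d)^2/a$ and $\Lambda'(k)=1-d^2/a^2\in[0,1]$.

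Constants $c,C$ may depend on $\gamma$, $b$ and on auxiliary constants already fixed. An event is \emph{likely} if it has probability at least $1-Ce^{-cd}$. Since $d\le b\log N$, this includes events of probability $1-N^{-c}$. We always assume that $d$, and hence $N$, is large. For bounded $d$, Theorem~\ref{thm:rigid} is trivial because $\Delta\le d_2$.

\subsection{Organization}
Section~\ref{sec:main} derives Theorems~\ref{thm:emerge} and~\ref{thm:rigid} from two counting propositions. Section~\ref{sec:outline} states a reduction to a forest, which is proved in Section~\ref{sec:bulk}. Sections~\ref{sec:approx} and~\ref{sec:loc} analyse the forest, and prove the counting propositions and Theorem~\ref{thm:fluct}. Theorem~\ref{thm:plus} is proved in Section~\ref{sec:plus}. The appendices contain the random graph estimates.

\section{Proofs of Theorems~\ref{thm:emerge} and~\ref{thm:rigid}}\label{sec:main}

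\begin{lemma}\label{lem:binom}
We have $\nu(0)\ge me^{-2d_2}$. For integers $0\le k<k+j\le d_2$,
\[
\nu(k)\le\frac{k+1}{d_2}\,\nu(k+1),\qquad \nu(k+j)\le\Big(\frac{9d_2}{k+j}\Big)^j\nu(k).
\]
\end{lemma}

\begin{proposition}[Sufficiency]\label{prop:suff}
Let $1\le t\le\sqrt d$. For every integer $0\le k\le k_c-\sqrt d$ there is an integer random variable $0\le X_k\le\sn(k)$ such that $\cN(\Lambda(k)+Ct)\ge X_k$ is likely, and
\[
\E(\sn(k)-X_k)\le Ce^{-ct^2}\nu(k),\qquad \Var X_k\le C\nu(k)+Ce^{-cd}\nu(k)^2 .
\]
\end{proposition}

\begin{proposition}[Necessity]\label{prop:nec}
For every integer $0\le k\le k_c$ there are a random set $\cR_k$ of columns and an integer random variable $X'_k\ge0$ such that $\cN(\Lambda(k)-C)\le|\cR_k|+X'_k$ is likely, and
\begin{gather*}
\E X_k'\le Ce^{-cd}\nu(k),\qquad \Var|\cR_k|\le C\nu(k)+Ce^{-cd}\nu(k)^2,\\
\E\,\#\{y\in\cR_k:D_y=k+j\}\le Ce^{-cj^2}\nu(k)\qquad(j\ge1).
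\end{gather*}
\end{proposition}

These are proved in Appendix~\ref{app:graph}, Section~\ref{sec:approx} and Section~\ref{sec:loc}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $t\le\sqrt d$ be an integer exceeding a large constant. Consider, for integers $k\ge t$, the inequalities
\begin{align}
\cN(\Lambda(k)+Ct)&\ge\sn(k-t) &&(k\le k_c-\sqrt d),\label{eq:L}\\
\cN(\Lambda(k-t)-C)&\le\sn(k) &&(k\le k_c).\label{eq:U}
\end{align}
There are at most $d_2$ values of $k$, so we may work on all the likely events of the two propositions. Write $\nu=\nu(k)$. We bound the probability of failure at $k$ in two ways.

First, failure requires that $X_k\ne\sn(k)$, or that $X'_{k-t}\ne0$, or that $\cR_{k-t}$ contains a column of degree above $k$. By Markov's inequality this has probability at most $Ce^{-ct^2}\nu$.

Second, failure requires one of the events
\[
X_k<\nu/4,\qquad \sn(k-t)>\nu/4,\qquad \sn(k)<\nu/2,\qquad |\cR_{k-t}|>\nu/4,\qquad X'_{k-t}>\nu/4 .
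\]
Lemma~\ref{lem:binom} gives $\nu(k-t)\le e^{-ct}\nu$. Hence $\sn(k-t)$ and $|\cR_{k-t}|$ have mean at most $\nu/8$, while $\E X_k\ge\nu/2$. By Chebyshev's and Markov's inequalities, the five events have total probability at most $C/\nu+Ce^{-cd}$.

Since $\nu(k)$ grows at least geometrically,
\[
\sum_k\min\big(e^{-ct^2}\nu(k),1/\nu(k)\big)\le Ce^{-ct^2/2}.
\]
So \eqref{eq:L} and \eqref{eq:U} hold for all $k$ with probability $1-Ce^{-c't^2}$.

Now fix $j$, and recall that $\Lambda$ is nondecreasing and $1$-Lipschitz. Taking $k=\min(D_{(j)}-1,\lfloor k_c\rfloor)$ in \eqref{eq:U} gives $\mu_j\ge\Lambda(D_{(j)})-Ct$. If this $k$ is below $t$, the same bound follows from $\mu_j\ge0$. Taking $k=D_{(j)}+t$ in \eqref{eq:L} gives $\mu_j\le\Lambda(D_{(j)})+Ct$. If this $k$ exceeds $k_c-\sqrt d$, then instead $E_-\le\Lambda(k)+1\le\Lambda(D_{(j)})+t+1$. Thus $\Delta\le Ct$, which proves the tail bound. The bound on $\E\Delta$ follows because $\Delta\le d_2$.
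\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emerge}]
By Stirling's formula, $\nu(\lfloor xd_2\rfloor)=N^{1-b\sqrt\gamma J(x)+o(1)}$ for $0<x<1$. Column degrees are independent, so $D_{(1)}/d_2\to\alpha$ in probability. Apply Theorem~\ref{thm:rigid}, together with the bound $\mu_1\le E_-+o(d)$ given by the Mar\v{c}enko--Pastur law.
\end{proof}

\section{Outline of the remaining proofs}\label{sec:outline}

\subsection{Atypical vertices}
Fix $\eps\in(0,1/4)$, sufficiently small in terms of $\gamma$. A row $i$ is \emph{atypical} if $|D_i-d_1|>\eps d$. A column $y$ is \emph{atypical} if $\max_{t\le n}|D_y(t)-tp|>\eps d$. Let $\cV$ be the set of atypical vertices. By the maximal form of Bernstein's inequality, a given vertex is atypical with probability at most $e^{-cd}$. This remains true conditionally on the presence of at most $\eps d/2$ given edges at that vertex.

Except in Section~\ref{sec:plus}, we take $r=\lceil d^{2/3}\rceil$. The next two lemmas are proved in Appendix~\ref{app:graph}.

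\begin{lemma}[Blocks]\label{lem:blocks}
Let $1\le r\le\lceil d^{2/3}\rceil$. It is likely that $\cV$ is covered by connected vertex sets, called \emph{blocks}, with the following properties. Distinct blocks are at distance greater than $2r+1$. Each block has at most $Cr\log N/d$ vertices, and its $r$-neighbourhood induces a tree.
\end{lemma}

Let $\mathbb T_k$ be the Galton--Watson tree whose root is a column with $k$ children, in which rows have Poisson$(d_1)$ children and the other columns have Poisson$(d_2)$ children.

\begin{lemma}[Coupling]\label{lem:couple}
Condition a fixed number of columns to have degrees $k_1,k_2,\ldots\le d_2$. Up to an event of probability $O(N^{-1/2})$, their balls of radius $2r+1$ are disjoint and can be coupled to agree with independent trees $\mathbb T_{k_1},\mathbb T_{k_2},\ldots$.
\end{lemma}

\subsection{Reduction to a forest}
The main estimate says that, away from $\cV$, the left edge is correct up to a bounded error.

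\begin{proposition}\label{prop:core}
For every $L>0$ there is a random set $\cB$ of columns with $\E|\cB|\le Ne^{-Ld}$ such that the following is likely. Every vector $u$ supported on the columns at distance at least $2$ from $\cV$ satisfies
\begin{enumerate}
\item $\|Yu\|^2\ge\frac12E_-\|u\|^2$;
\item $\|Yu\|^2\ge(E_--C)\|u\|^2$, if $u$ also vanishes on $\cB$.
\end{enumerate}
\end{proposition}

Let $U$ be the set of columns at distance less than $r$ from $\cV$. By Lemma~\ref{lem:blocks}, it is likely that $A_U$ is the matrix of a forest. Let $\cN_U(z)$ count the eigenvalues of $A_U^\top A_U$ below $z$.

\begin{proposition}\label{prop:reduce}
It is likely that
\begin{align*}
\cN(z)&\ge\cN_U(z-Cd^{-1/3})&&\text{for all }z,\\
\cN(z)&\le\cN_U(z+Cd^{-1/3})+|\cB|&&\text{for all }z\le E_--C.
\end{align*}
\end{proposition}

It then remains to count the eigenvalues of a forest. Lower bounds on the count come from test vectors. Upper bounds come from a weighted Cauchy--Schwarz inequality at each row, with weights that depend on two generations of neighbours.

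\section{Existence of approximate eigenpairs for outliers}\label{sec:approx}

Let $2H$ be the largest even integer below $r$. In the two lemmas of this section, $A$ is the matrix of $\mathbb T_k$ restricted to the columns of depth at most $2H$. We write $\mu(\mathbb T_k)$ for the least eigenvalue of $A^\top A$, and $c_x$ for the number of children of $x$. We use \eqref{eq:hg} with $a=d_2-k$.

\subsection{A radial test vector}

\begin{lemma}\label{lem:radial}
Let $0\le k\le k_c-\sqrt d$ and $1\le t\le\sqrt d$. With probability $1-Ce^{-ct^2}$, we have $\mu(\mathbb T_k)\le\Lambda(k)+Ct$, and every $c_x$ at depths $1,\dots,2r$ is within $d/2$ of its mean.
\end{lemma}

\begin{proof}
The second assertion is likely, because $(2d_2)^{2r}=e^{o(d)}$. Let $S_j$ be the $j$th generation and $n_j=|S_j|$. Put
\[
w=-a,\qquad e_{2l+1}=n_{2l+1}-d_2n_{2l},\qquad e_{2l+2}=n_{2l+2}-d_1n_{2l+1}.
\]
Then $e_1=w$, $h=1+d_1/w$ and $\Lambda(k)=h(d_2+w)$. Expanding the square gives
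\[
\sum_{i\in S_{2l+1}}\Big(1+\frac{c_i}w\Big)^2-\Lambda(k)n_{2l}
=h\Big(e_{2l+1}+\frac{e_{2l+2}}w\Big)+h\Big(\frac{n_{2l+2}}w-wn_{2l}\Big)+\sum_{i\in S_{2l+1}}\frac{(c_i-d_1)^2}{w^2}.
\]
Let $u=w^{-l}$ on $S_{2l}$ for $0\le l\le H$. Multiply the identity by $w^{-2l}$ and sum over $l<H$. The middle term telescopes, and we obtain
\begin{equation}\label{eq:radial}
\|Au\|^2-\Lambda(k)\|u\|^2=h\sum_{j=2}^{2H}\frac{e_j}{w^{j-1}}+\sum_{l<H}\sum_{i\in S_{2l+1}}\frac{(c_i-d_1)^2}{w^{2l+2}}+\frac{n_{2H+1}-hd_2n_{2H}}{w^{2H}}.
\end{equation}

Given the earlier generations, $e_j$ is a centered Poisson variable, and we may assume that its variance is at most $(2d_2)^j$. So with probability $1-Ce^{-ct^2}$ we have $|e_2|\le td$ and $|e_j|\le(2d_2)^{(j+1)/2}$ for $3\le j\le2H+1$. Then
\[
\Sigma:=\sum_{j=2}^{2H+1}a^{1-j}|e_j|\le Ct ,
\]
which bounds the first term of \eqref{eq:radial}. Solving the recursion for $n_j$ bounds the last term from above by $k(d/a)^{2H}+C\Sigma$. This is at most $Ct$, because $a\ge d+\sqrt d$.

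Finally, $\E[e^{c(c_i-d_1)^2/d};\,c_i\le2d_2]\le2$. Hence it is likely that, for every $l<H$ with $n_{2l}\ge1$,
\[
\sum_{i\in S_{2l+1}}(c_i-d_1)^2\le Cd(n_{2l+1}+d)\le Cd^2n_{2l}.
\]
So the middle term of \eqref{eq:radial} is at most $C\|u\|^2$. As $\|u\|\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $X_k$ count the columns $y$ of degree at most $k$ for which $B_{2r+1}(y)$ is a tree satisfying the conclusion of Lemma~\ref{lem:radial} with root degree $D_y$. These columns lie in $\cV$ and are at mutual distance greater than $2r$. Their test vectors $u$ are therefore supported in $U$, and both the vectors $u$ and the vectors $Au$ have disjoint supports. Proposition~\ref{prop:reduce} gives $\cN(\Lambda(k)+Ct)\ge X_k$. The moment bounds follow from Lemma~\ref{lem:radial} and from Lemma~\ref{lem:couple} for one and for two columns.
\end{proof}

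\subsection{The second-order term}

\begin{lemma}\label{lem:clt}
If $d\to\infty$ and $k/d_2\to\alpha\in(0,1-\gamma^{-1/2})$, then $(\mu(\mathbb T_k)-\Lambda(k))/\Lambda'(k)$ converges in law to a Gaussian with mean $-\mathfrak m$ and variance $\mathfrak s^2$.
\end{lemma}

\begin{proof}
Here $d/a\le1-c$. Let $\bar d_x$ be $d_1$ for rows and $d_2$ for columns. Condition each offspring law on $|c_x-\bar d_x|\le d^{9/10}$. This changes the law of the truncated tree by $o(1)$ in total variation.

\emph{The eigenvector.} Put $\phi_x=1$ at depth $2H+1$. At the other non-root vertices define
\[
\phi_x=\frac1{1+\xi_x/a},\qquad \xi_x=\sum_{x'\text{ child of }x}\phi_{x'}-\bar d_x .
\]
Two steps of this recursion multiply a small deviation from $1$ by at most $d^2/a^2+o(1)$, and add $O(d^{-1/10})$. Hence $\phi_x=1+O(d^{-1/10})$ uniformly.

Set $h_i=h\phi_i$ on rows and $g_y=g\phi_y$ on columns. The recursion becomes $1/h_i=1+\sum g_y$ and $1/g_y=\sum h_i-\Lambda(k)$, with sums over children. Let $u=1$ at the root, and let $u_{y'}=-g_{y'}h_iu_y$ along each descending path $y,i,y'$. Then $(Au)_i=h_iu_y$ at every row above the last generation. So $(A^\top A-\Lambda(k))u$ vanishes except at depth $2H$, where its norm is $O(de^{-cr})$, and at the root, where it equals $h\zeta$ with
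\[
\zeta=\sum_{i\text{ child of the root}}(\phi_i-1).
\]
Also $\|u\|^2=1+kd_1/(a^2-d^2)+o(1)=h/\Lambda'(k)+o(1)$.

\emph{The law of $\zeta$.} Suppose that, for the children of $x$, the mean $m'$ and the second moment of $\phi-1$ are $O(1/d)$. Then $\xi_x-(c_x-\bar d_x)$ is bounded in $L^2$. Since $\phi_x-1=-\xi_x/a+(1+o(1))\xi_x^2/a^2$, we get
\[
\E(\phi_x-1)=-\frac{\bar d_x}am'+\frac{\bar d_x}{a^2}+o(1/d),\qquad \E(\phi_x-1)^2=(1+o(1))\frac{\bar d_x}{a^2}.
\]
The two-step recursion for the mean contracts by the factor $d^2/a^2$. So these bounds propagate from the leaves. For a child $i$ of the root, the mean is within $o(1/d)$ of the fixed point:
\[
\E(\phi_i-1)=\frac{d_1/a^2-d^2/a^3}{1-d^2/a^2}+o(1/d)=-\frac{d_1k}{a(a^2-d^2)}+o(1/d).
\]
Moreover, $\phi_i-1+(c_i-d_1)/a$ has second moment $o(1/d)$. Thus $\zeta=-\mathfrak m-\sum_i(c_i-d_1)/a+o(1)$ in probability. As $kd_1/a^2\to\mathfrak s^2$, the variable $\zeta$ has the stated Gaussian limit.

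\emph{The eigenvalue.} Apply Lemma~\ref{lem:super}(2) below to the non-root columns, with $a=d$ and with $\eps$ arbitrarily small. By interlacing, the second eigenvalue $\lambda_2$ of $A^\top A$ is at least $E_--o(d)\ge\Lambda(k)+cd$. Let $\varrho$ be the Rayleigh quotient of $u$. Temple's inequality states that, if $\varrho<\lambda_2$,
\[
0\le\varrho-\mu(\mathbb T_k)\le\frac{\|(A^\top A-\varrho)u\|^2}{(\lambda_2-\varrho)\|u\|^2}.
\]
The right side tends to zero in probability, and $\varrho=\Lambda(k)+\Lambda'(k)\zeta+o(1)$ in probability.
\end{proof}

\section{Locations of outlier singular values}\label{sec:loc}

\subsection{A lower bound on forests}
For positive weights $g_y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(s+\sum_yu_y\Big)^2+\sum_y\frac{u_y^2}{g_y}\ge\frac{s^2}{1+\sum_yg_y},
\end{equation}
and for each $s$ equality is attained.

Let $W$ be a set of columns. An orientation of the edges at $W$ is \emph{admissible} if all out-degrees are at most one. One exists whenever each component of these edges has at most one cycle. Apply \eqref{eq:CS} at each row, with $s$ the value at its out-neighbour, or $s=0$ if it has none. Summing gives, for $u$ supported on $W$,
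\begin{equation}\label{eq:orient}
\|Au\|^2\ge\sum_{y\in W}\Big(\sum_{i\to y}h_i-\frac{\operatorname{outdeg}(y)}{g_y}\Big)u_y^2,\qquad h_i=\Big(1+\sum_{y\to i}g_y\Big)^{-1}.
\end{equation}

We choose the weights in any of the graphs $G_t$. Fix $a\in[d,d_2]$ and a number $\bar d_2$ with $|\bar d_2-tp|\le1$. Let $\bar d_x$ be $d_1$ for rows and $\bar d_2$ for columns. Let $0<\eta<(1-\gamma^{-1/2})/2$ be a constant, to be fixed in Section~\ref{sec:nec}. With degrees and neighbours taken in $G_t$, define
\begin{gather*}
\Theta(s)=\frac1{\max(1+s/a,\ \eta/2)},\qquad f_x=\Theta(D_x-\bar d_x),\qquad \zeta_x=\sum_{x'\sim x}(f_{x'}-1),\\
\xi_x=D_x-\bar d_x+\zeta_x,\qquad F_x=\Theta(\xi_x).
\end{gather*}
Given a large constant $K$, call a vertex $x$ \emph{defective} if
\[
D_x>Kd,\qquad\text{or}\qquad|\zeta_x|>\eta d/2,\qquad\text{or}\qquad\sum_{x'\sim x}|\zeta_{x'}|>K^2d .
\]
A column is \emph{spoiled} if it is defective or has a defective neighbour. It is \emph{low} if $D_y\le\bar d_2-(1-\eta)a$. The next lemma is proved in Appendix~\ref{app:defect}.

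\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item Let $Q$ be a constant. Let $D'$ be a constant plus a binomial variable of mean at most $d_2$, and let $|\E D'-\bar d|\le Q$. Then, for $|\lambda|\le Qd$,
\[
\E\exp\big(\lambda(\Theta(D'-\bar d)-1)\big)\le\exp\big(C(|\lambda|+\lambda^2)/d\big).
\]
\item For every $L$, if $K$ is large enough, the expected number of spoiled columns is at most $Ne^{-Ld}$, uniformly in $t$ and $a$.
\item With $a=d$ and $\bar d_2=\lfloor tp\rfloor$, the same bound holds for the set $\cB$ of columns that are spoiled in $G_t$ for some $t\le n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:super}
Let the edges of $G_t$ at $W$ have an admissible orientation, and let $u$ be supported on $W$.
\begin{enumerate}
\item Suppose that no column of $W$ is spoiled, and that every low column $y\in W$ has out-degree zero and satisfies $\xi_y\ge-a$. Then $\|A_tu\|^2\ge(h(\bar d_2-a)-C)\|u\|^2$.
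\item Suppose instead that $|D_x-\bar d_x|\le\eps d+1$ for all columns of $W$ and all their neighbours. Then $\|A_tu\|^2\ge(h(\bar d_2-a)-C_\gamma\eps d)\|u\|^2$, where $C_\gamma$ depends only on $\gamma$.
\end{enumerate}
In both cases one may add $cd\,u_{y_0}^2$ to the right side, for any one column $y_0\in W$ that is not low.
\end{lemma}

\begin{proof}
(1) The function $\Theta$ is bounded and $(C/d)$-Lipschitz. So every non-defective $x$ satisfies
\[
\Big|\sum_{x'\sim x}F_{x'}-\bar d_x-\xi_x\Big|=\Big|\sum_{x'\sim x}(F_{x'}-f_{x'})\Big|\le C .
\]
If in addition $x$ is a row or a column that is not low, then $F_x=1/(1+\xi_x/a)$.

Use \eqref{eq:orient} with $g_y=gF_y$, doubled at $y_0$. By \eqref{eq:hg}, each row adjacent to $W$ has
\[
1/h_i\le1+g(d_1+\xi_i+C)=\big(1+(\xi_i+C)/a\big)/h ,
\]
so $h_i\ge hF_i-C/d$. All but at most one of the neighbours of $y\in W$ point to $y$, and $D_y\le Kd$. Hence
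\[
\sum_{i\to y}h_i\ge h(\bar d_2+\xi_y)-C .
\]
If $y$ is low, nothing is subtracted in \eqref{eq:orient}, and $\xi_y\ge-a$. Otherwise we subtract at most $1/(gF_y)=h(a+\xi_y)$. At $y_0$ we subtract at most half of this, which saves at least $cd$.

(2) Take $g_y=g$, doubled at $y_0$. Then $h_i\ge h-O(\eps)$ and $\sum_{i\to y}h_i\ge h\bar d_2-O(\eps d)$, while $1/g=ha$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}\label{sec:nec}
Work in $G$, with $\bar d_2=d_2$ and $a=d_2-k$. The low columns are those with $D_y\le k+\eta a$, and they belong to $\cV$. Call a low column \emph{lone} if no other vertex of $\cV$ lies within distance $2r+1$. Put
\[
\cR_k=\{y\text{ low}:D_y+\zeta_y<k\},\qquad X_k'=|\cB|+\#\{\text{spoiled columns}\}+\#\{\text{low columns that are not lone}\}.
\]
Delete from $U$ the columns of $\cR_k$, the spoiled columns, and the low columns that are not lone. Each remaining low column is the only one in its tree, so we can orient that tree towards it. Lemma~\ref{lem:super}(1) shows that no eigenvalue below $\Lambda(k)-C$ remains. Interlacing and Proposition~\ref{prop:reduce} now give $\cN(\Lambda(k)-C)\le|\cR_k|+X'_k$, with a larger $C$.

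\emph{The mean of $X_k'$.} We count paths of length at most $2r+1$ from a low column $y$ to another vertex $x\in\cV$. Given the path, the edges at $x$ and at $y$ are independent once the pair $xy$ is disregarded. By Lemma~\ref{lem:binom}, the expected number of such paths is at most
\begin{equation}\label{eq:pairs}
(Cd)^{2r+2}e^{-cd}\,\nu(k+\lfloor\eta a\rfloor+2)\le e^{-cd+C\eta\log(1/\eta)d+o(d)}\,\nu(k).
\end{equation}
Here $c$ and $C$ do not depend on $\eta$. We fix $\eta$ so small that the right side is at most $e^{-cd/2}\nu(k)$. We then take $L\ge2\sqrt\gamma+2$, so that $Ne^{-Ld}\le e^{-d}\nu(0)$. With Lemma~\ref{lem:defect}, this bounds $\E X'_k$.

\emph{The degrees in $\cR_k$.} Condition on the edges at $y$, with $D_y=k+j$ and $1\le j\le\eta a$. The degrees of its neighbours are independent, with law $1+\mathrm{Bin}(m-1,p)$. Let $\varrho=9d_2/(k+j)$ and $\lambda=\log\varrho+c_0j$, where $c_0$ is a small constant. Lemma~\ref{lem:defect}(1) gives
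\[
\P(\zeta_y<-j\mid D_y=k+j)\le\exp\big(-\lambda j+C(\lambda+\lambda^2)/\varrho\big)\le C\varrho^{-j}e^{-c_0j^2/2}.
\]
Since $\nu(k+j)\le\varrho^j\nu(k)$, the last bound of the proposition follows. In particular, $\E|\cR_k|\le C\nu(k)$.

\emph{The variance.} The event $y\in\cR_k$ is a disjoint union of events that prescribe the column $y$ and all rows adjacent to it. Consider two compatible prescriptions, for columns without a common neighbour. They share at most $2d_2$ entries, all equal to zero. So such pairs of columns contribute at most $(1-p)^{-2d_2}(\E|\cR_k|)^2$ to $\E|\cR_k|^2$. Pairs with a common neighbour are counted by \eqref{eq:pairs}, and the diagonal contributes $\E|\cR_k|$. \qed

\subsection{Proof of Theorem~\ref{thm:fluct}}
As in the proof of Theorem~\ref{thm:emerge}, $k_*/d_2\to\alpha$. Lemma~\ref{lem:binom} shows that $m\P(D=k_*)\asymp1$. Along the subsequence, $m\P(D=k_*+j)\to\lambda\alpha^{-j}$ for each $j\in\mathbb Z$.

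Fix an integer $M$. To each column $y$ with $|D_y-k_*|\le M$ attach the least eigenvalue $\mu(y)$ of $A_W^\top A_W$, where $W$ is the set of columns at distance less than $r$ from $y$. Consider the points
\[
\big(D_y-k_*,\ (\mu(y)-\Lambda(k_*))/\Lambda'(k_*)\big).
\]
By Lemmas~\ref{lem:couple} and~\ref{lem:clt}, their joint factorial moments converge to those of the Poisson process $\{(P_i,P_i-\mathfrak m+\mathfrak sZ_i):|P_i|\le M\}$. Hence the point process converges.

It remains to identify these points with eigenvalues. Fix $s$, and choose an integer $k=k_*+O(1)$ with $\Lambda(k)-C\ge\Lambda(k_*)+s+1$. Then $\nu(k)=O(1)$, so $X'_k=0$ with probability tending to one. In that case $\cB$ is empty and every low column is lone. By Section~\ref{sec:nec}, each eigenvalue of $A_U^\top A_U$ below $\Lambda(k_*)+s+1$ is $\mu(y)$ for a separate $y\in\cR_k$. Conversely, each low column contributes its $\mu(y)$ to the spectrum of $A_U^\top A_U$.

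The probability that some column has degree below $k_*-M$, or that $\cR_k$ contains one of degree above $k_*+M$, is at most $C_se^{-cM}$. By Proposition~\ref{prop:reduce}, the eigenvalues of $Y^\top Y$ below $\Lambda(k_*)+s$ agree with those of $A_U^\top A_U$ up to $o(1)$. Let $M\to\infty$ and then $s\to\infty$. \qed

\section{Bounding the remaining singular values}\label{sec:bulk}

We use twice that a graph with an admissible orientation and degrees at most $Cd$ has adjacency norm $O(\sqrt d)$. Indeed, its adjacency matrix is $O+O^\top$, where $O$ has row sums at most $1$ and column sums at most $Cd$.

\subsection{Proof of Proposition~\ref{prop:core}}
We add the rows one at a time and move a lower barrier along with them. A weak global bound on the resolvent forces its entries to be local, and the local bounds in turn preserve the global one. The same argument proves both parts.

\emph{Set-up.} Use \eqref{eq:hg} with $a=d$, and put
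\[
\ell=\lceil(\log N)^{3/4}\rceil,\qquad q=\lceil\log N\rceil,\qquad B=(\log N)^5 .
\]
A graph is \emph{tangled} if some ball of radius $\ell+1$ contains two distinct cycles. The graph $G$ is tangled with probability at most $N^{-1/2}$; see Appendix~\ref{app:graph}.

Let $\cC_t$ be the set of columns $y$ that have no atypical neighbour in $G_t$ and satisfy $|D_y(s)-sp|\le\eps d$ for all $s\le t$. For part (2), we also require that $y$ is not spoiled in any $G_s$ with $s\le t$, in the sense of Lemma~\ref{lem:defect}(3). The sets $\cC_t$ decrease, and $\cC_t$ depends only on the first $t$ rows.

Let $x_i$ be the $i$th row of $Y$. Let $S_t$ be the sum of $x_ix_i^\top$ over the rows $i\le t$ that are not atypical. Define
\[
z_t=h(tp-d)-K_0-K_1tp/d,\qquad M_t=(S_t-z_t)|_{\cC_t}.
\]
For part (1) take $K_0=C_\gamma\eps d+3$. For part (2) take $K_0=C+3$, with $C$ from Lemma~\ref{lem:super}(1). The constant $K_1$ is chosen in Step 3, and the constants before that point do not depend on it. We have $Y^\top Y\succeq S_n$ and $z_n=E_--K_0-K_1d_2/d$. Since $\eps$ is small, it suffices to show that $M_n\succ0$ is likely.

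Let $t_*$ be the first time at which $G_t$ is tangled or one of the bounds
\begin{equation}\label{eq:stop}
\Tr M_t^{-q}\le B^q,\qquad p\Tr M_t^{-1}\le d_1g+1/d
\end{equation}
fails. Initially $M_0=hd+K_0$, so $\Tr M_0^{-q}\le m$ and $p\Tr M_0^{-1}\le d_1g$.

Condition on the first $t<t_*$ rows, and suppose that $M_t\succ0$. Then $M_t\succeq1/B$, and so
\[
M:=M_t-p(h-K_1/d)\succeq\frac1{2B}.
\]
Let $x$ be the restriction of $x_{t+1}$ to $\cC_t$. The matrix $M_{t+1}$ is a principal submatrix of $M$ if the new row is atypical, and of $M+xx^\top$ otherwise. Thus $M_t\succ0$ for all $t\le t_*$, by induction. Put $R=M^{-1}$. By convexity,
\begin{equation}\label{eq:shift}
\Tr R^j\le\Tr M_t^{-j}+jp(h-K_1/d)\Tr R^{j+1}\qquad(j\ge1).
\end{equation}
In particular, $p\Tr R\le d_1g+2/d$.

\emph{Step 1: the resolvent is local.} We claim that, for $y,y'\in\cC_t$,
\begin{equation}\label{eq:local}
R_{yy}\le C/d,\qquad\|Re_y\|\le2,\qquad|R_{yy'}|\le(\log N)^{-10}\ \text{ if }\dist_{G_t}(y,y')>\ell .
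\end{equation}
Let $M^0=(A_t^\top A_t-z_{t+1})|_{\cC_t}$, and let $M^0_W$ be its restriction to $W=\cC_t\cap B_\ell(y)$. Since $G_t$ is not tangled, Lemma~\ref{lem:super} applies and gives
\[
1+cd\,e_ye_y^\top\preceq M_W^0\preceq Cd .
\]
So $(M_W^0)^{-1}e_y$ has norm at most $1$, and its entry at $y$ is at most $C/d$.

Chebyshev polynomials provide a polynomial $P$ of degree $\lfloor\ell/2\rfloor-1$ with $|1-sP(s)|\le\delta:=2e^{-c\ell/\sqrt d}$ on $[1,Cd]$. Note that $\delta\le2\exp(-c(\log N)^{1/4})$. The vector $v=P(M_W^0)e_y$ is within $\delta$ of $(M_W^0)^{-1}e_y$. It is supported in $B_{\ell-2}(y)$, so $M^0v=M^0_Wv$ and $\|M^0v-e_y\|\le\delta$.

The entries of $M-M^0$ are $O(d^2/N)$, and $v$ has at most $(Cd)^\ell=N^{o(1)}$ nonzero entries. Therefore $\|Re_y-v\|\le2B(\delta+N^{-1/3})$, which proves \eqref{eq:local}.

\emph{Step 2: adding one row.} Let $i=t+1$. Define
\begin{gather*}
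\sa_0=1+x^\top Rx,\qquad \sa_j=x^\top R^{j+1}x\quad(j\ge1),\\
\cL=\sum_{y\in\cC_t}(A_{iy}-p)R_{yy},\qquad \cL'=\frac{D_i-d_1}d,\qquad
\Psi=h-h^2\cL-\cL^2-C_1\big(\cL'^2+1/d\big).
\end{gather*}
Always $\Psi\le2$. If $C_1$ is a large constant, then $\Psi\le0$ whenever row $i$ is atypical. We claim that, if $G_{t+1}$ is not tangled,
\begin{equation}\label{eq:step}
\Tr M_{t+1}^{-1}\le\Tr R-\sa_1\Psi,\qquad \Tr M_{t+1}^{-q}\le\Tr R^q-q\sa_q\Psi+N^{-3}B^q .
\end{equation}
Passing to a principal submatrix decreases these traces, so the claim is clear for an atypical row.

Suppose that the row is not atypical. By \eqref{eq:local}, $\sa_1=\|Rx\|^2\le Cd^2$. At most one pair of its neighbours is within distance $\ell$ in $G_t$, since two such pairs would create a tangle. Centering changes $x^\top Rx$ by $O(N^{-1/3})$. So \eqref{eq:local} gives
\[
x^\top Rx\le\sum_{y\in\cC_t}A_{iy}R_{yy}+C/d\le d_1g+\cL+C/d .
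\]
The function $1/(1+s)$ lies above its tangent at $s=d_1g$. Hence $1/\sa_0\ge h-h^2\cL-C/d\ge\Psi+1/d$.

Put $\sfb_j=\Tr R^j-\Tr(M+xx^\top)^{-j}\ge0$. For small $s$,
\[
\frac{\det(M+xx^\top-s)}{\det(M-s)}=\sum_{j\ge0}\sa_js^j .
\]
Taking the logarithmic derivative gives $j\sa_j=\sum_{l=0}^{j-1}\sa_l\sfb_{j-l}$. Thus $\sfb_1=\sa_1/\sa_0$, which proves the first part of \eqref{eq:step}, and $\sfb_j\le j\sa_j$ for all $j$. The sequence $(\sa_j)_{j\ge1}$ is log-convex, so $\sa_l\sa_{q-l}\le\sa_1\sa_{q-1}$ for $1\le l<q$. Therefore
\[
\sfb_q\ge q\sa_q/\sa_0-q^2\sa_1\sa_{q-1}.
\]
Split the spectrum of $R$ at $qd\sa_1\le C(\log N)^4$. This gives
\[
q^2\sa_1\sa_{q-1}\le q\sa_q/d+q^2\sa_1(qd\sa_1)^q\|x\|^2\le q\sa_q/d+N^{-3}B^q ,
\]
and the second part of \eqref{eq:step} follows.

The right side of the second inequality in \eqref{eq:step} is nonnegative even if a tangle appears. This is clear when $\Psi\le0$. Otherwise the row is not atypical, and
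\[
q\sa_q\Psi\le2q\sa_1\|R\|^{q-1}\le\|R\|^q+(2q\sa_1)^q\le\Tr R^q+N^{-3}B^q .
\]

\emph{Step 3: averaging over the row.} Let $v$ be a unit vector on $\cC_t$. Write $v^\top x=V+s$, where $V=\sum v_y(A_{iy}-p)$ and $s$ is deterministic. Both $\cL$ and $\cL'$ are linear forms in the independent variables $A_{iy}-p$, with coefficients $O(1/d)$. The third and fourth moments of these variables are at most $p$ in absolute value. Expanding gives
\[
\E V^2=p(1-p),\qquad|\E V^2\cL|\le Cp/d,\qquad\E V^2(\cL^2+\cL'^2)\le Cp/d .
\]
In the same way, $\E\Psi\ge h/2$ and $|\E V\Psi|\le Cp\|v\|_1/d\le C\sqrt{p/d}$. Consequently
\[
\E\big[(v^\top x)^2\Psi\big]\ge p(h-C/d)-C|s|\sqrt{p/d}+hs^2/2\ge p(h-K_1/d)
\]
for a suitable constant $K_1$, which we now fix. Applying this to the eigenvectors of $R$ yields
\begin{equation}\label{eq:gain}
\E[\sa_j\Psi]\ge p(h-K_1/d)\Tr R^{j+1}.
\end{equation}

\emph{Step 4: conclusion.} Consider the process equal to $\Tr M_t^{-q}$ while $G_t$ is not tangled, and to zero afterwards, stopped at $t_*$. By \eqref{eq:shift}, \eqref{eq:step}, \eqref{eq:gain} and the end of Step 2, its mean increases by at most $N^{-3}B^q$ per step. By Markov's inequality, the first bound in \eqref{eq:stop} fails at an untangled time $t_*$ with probability $O(N^{-2})$.

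Until $t_*$, and as long as no tangle appears, the increments of $\Tr M_t^{-1}$ are at most $p(h-K_1/d)\Tr R^2-\sa_1\Psi$. These variables have nonpositive conditional mean. Their conditional second moment is $N^{o(1)}$, because $\|R\|\le2B$. By Doob's inequality, their partial sums stay below $N^{3/4}$ with probability $1-N^{-1/3}$. Since $pN^{3/4}\le1/d$, the second bound in \eqref{eq:stop} then persists. Hence it is likely that $t_*>n$. \qed

\subsection{Proof of Proposition~\ref{prop:reduce}}
We state the localization step in a form that also serves in Section~\ref{sec:plus}.

\begin{lemma}\label{lem:IMS}
Let $r\ge6$, and let $\cT\supset\cV$ be a set whose $r$-neighbourhood induces a forest. For a vector $u$ on the columns, put $u'_y=u_y\cos\theta_y$ and $u''_y=u_y\sin\theta_y$, where
\[
\theta_y=\frac\pi2\min\Big(1,\frac{(\dist(y,\cT)-2)_+}{r-3}\Big).
\]
Then
\[
\big|\,\|Au\|^2-\|Au'\|^2-\|Au''\|^2\big|\le\frac{Cd}{r^2}\sum_{y\notin\cT}u_y^2 .
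\]
\end{lemma}

\begin{proof}
The difference equals $\sum_i\sum_{y,y'\sim i}u_yu_{y'}(1-\cos(\theta_y-\theta_{y'}))$. Only rows at distance between $2$ and $r-1$ from $\cT$ contribute. For such a row and $e\in\{-1,0,1\}$, let $s_{i,e}$ be the sum of $u_y$ over its neighbours with $\dist(y,\cT)=\dist(i,\cT)+e$. The row contributes at most $Cr^{-2}\sum_es_{i,e}^2$ in absolute value. For each $e$, the map $u\mapsto(s_{i,e})_i$ is the matrix of a forest that avoids $\cT$. Its degrees are at most $Cd$, so its norm is $O(\sqrt d)$.
\end{proof}

Apply the lemma with $\cT=\cV$ and $r=\lceil d^{2/3}\rceil$. To pass from $A$ to $Y$, note that the entries of $Y^\top Y-A^\top A$ are bounded by $p(D_y+D_{y'}+d_2)$. Every column of $U$ is reached from $\cV$ through vertices of degree at most $Cd$, so
\[
\sum_{y\in U}(1+D_y^2)\le(Cd)^{r+2}\sum_{x\in\cV}(1+D_x^2).
\]
By the Cauchy--Schwarz and Markov inequalities, it is likely that this is at most $Ne^{-cd}$. It is also likely that $\sum_yD_y^2\le CNd^2$. The entries of $Y^\top Y-A^\top A$ with an index in $U$ then have Frobenius norm at most $e^{-c'd}$. This proves the first inequality of the proposition. As $u''=u$ outside $U$, it also gives
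\[
\|Yu\|^2\ge\|Au'\|^2+\|Yu''\|^2-Cd^{-1/3}\|u\|^2 .
\]

Let $z'=z+Cd^{-1/3}$. Consider the vectors $u$ that vanish on $\cB$ and for which $u'$ is orthogonal to the eigenvectors of $A_U^\top A_U$ with eigenvalue below $z'$. They form a subspace of codimension at most $\cN_U(z')+|\cB|$. On it $\|Au'\|^2\ge z'\|u'\|^2$, and Proposition~\ref{prop:core}(2) gives $\|Yu''\|^2\ge z'\|u''\|^2$. So $\|Yu\|^2\ge z\|u\|^2$, and the second inequality follows. \qed

\section{The smallest positive singular value}\label{sec:plus}

We prove \eqref{eq:sandwich} with $\omega$ replaced by a constant multiple of $\omega$, which suffices. In this section $Y=A$ and $r=\lceil d^{1/4}\rceil$, and the constants $\eps$ and $\delta$ are small in terms of $\omega$. Let $\cT$ be the union of the blocks of Lemma~\ref{lem:blocks}. Each block has at most $Cr\tau\le\log N$ vertices. Taking $k=\lfloor\tau\rfloor$ and $x_l=1$ in \eqref{eq:Phi} shows that $\Phi(\tau)\ge c\tau^2$.

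\subsection{Lower bound on $s_+$}
For $x\in\cT$, let $D'_x$ be the number of neighbours of $x$ outside its block. A column $y\in\cT$ is \emph{thin} if $D_y'<\delta d$. Let $\cS$ consist of the columns of $\cT$ that are thin or have more than $\sqrt d$ neighbours in their block. Blocks are trees, so each contains at most $Cr\tau/\sqrt d=o(\tau)$ columns of the second kind. Put $x_i=\max(1,D'_i/d_1)$ for rows in $\cT$, and $x_i=1$ for the other rows.

\emph{Step 1: eliminating the columns outside $\cS$.} We claim that it is likely that, for all $u$,
\begin{equation}\label{eq:elim}
\|Au\|^2\ge cd\sum_{y\notin\cS}u_y^2+\sum_i\frac{(A_\cS u_\cS)_i^2}{\rho_i},\qquad \rho_i=(1+2\omega)\rho(x_i)+e_i .
\end{equation}
Here the numbers $e_i\ge0$ vanish outside $\cT$, and their sum over any block is $o(\tau)$.

Let $g_\omega=(1+\omega)/(d_2-d_1)$ and $h_\omega=1/(1+(d_1+\eps d)g_\omega)$. Since $(d_2-d_1)g_\omega>1$ and $\eps$ is small,
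\begin{equation}\label{eq:margin}
(d_2-\eps d-1)h_\omega-1/g_\omega\ge cd .
\end{equation}
Split $u$ as in Lemma~\ref{lem:IMS}. A vertex outside $\cT$ and within distance $r$ of it has a unique neighbour closer to $\cT$, which we call its parent. Apply \eqref{eq:CS} to $u'$ at each row, as follows.
\begin{itemize}
\item At a row outside $\cT$, let $s$ be the value at its parent, and give weight $g_\omega$ to its other neighbours. The right side of \eqref{eq:CS} is at least $h_\omega s^2$.
\item At a row $i\in\cT$, let $s=(A_\cS u_\cS)_i$. Give weight $g_\omega$ to its neighbours outside $\cT$, and weight $d^{-2/5}$ to those in $\cT\setminus\cS$. Let $e_i$ be the sum of the latter weights.
\end{itemize}
The sum of the $e_i$ over a block is at most $Cr\tau d^{-2/5}=o(\tau)$.

After summing over the rows, a column outside $\cT$ has coefficient at least $cd$, by \eqref{eq:margin}. A column of $\cT\setminus\cS$ has coefficient at least $\delta dh_\omega-d^{1/2}d^{2/5}\ge cd$. The rows adjacent to $\cS$ produce the last sum in \eqref{eq:elim}. This proves \eqref{eq:elim} for $u'$. Now add $\|Au''\|^2\ge\frac12E_-\|u''\|^2$ from Proposition~\ref{prop:core}(1). The error in Lemma~\ref{lem:IMS} is $O(\sqrt d)\sum_{y\notin\cT}u_y^2$ and is absorbed. This proves \eqref{eq:elim}. In particular, every vector in $\ker A$ is supported on $\cS$.

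\emph{Step 2: paths are extremal.} This is a weighted form of the argument in \cite{God}. The matrix $A_\cS$ is a direct sum over the blocks. In each summand choose a nonsingular square submatrix $A_0$ of maximal size $k$.

A forest has at most one perfect matching, so all minors of $A_0$ lie in $\{0,\pm1\}$. Hence so do the entries of $A_0^{-1}$. As $A_0$ has fewer than $2k$ ones, some row contains exactly one. By induction, $A_0$ is lower triangular after reordering rows and columns. Thus $|A_0^{-1}|\le\mathsf L$ entrywise, where $\mathsf L$ is the lower triangular matrix of ones. Writing $x$ for the vector of the $x_i$ over the rows of $A_0$, we get
\begin{equation}\label{eq:godsil}
\|A_0^{-1}\diag(\sqrt{\rho_i})\|^2\le\|\mathsf L\diag(\rho_i)\mathsf L^\top\|\le(1+2\omega)\Gamma(x)+k\sum_ie_i .
\end{equation}

Consider the vectors that vanish on the columns of $\cS$ not used by any $A_0$. They form a subspace of codimension $\dim\ker A_\cS=\dim\ker A$. By \eqref{eq:elim} and the min-max principle, $s_+^{-2}$ is at most the maximum of $C/d$ and the quantities \eqref{eq:godsil}.

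\emph{Step 3: the cost of a block.} For any subtree $T$ of $G$, define $D'_x$, thin columns and $x_i$ relative to $T$, and put
\[
\operatorname{cost}(T)=d_2\,\#\{\text{thin columns of }T\}+d_1\sum_{i\in T}J(x_i).
\]
Fix a labelled tree with $s\le Cr\tau$ vertices. The variables $D_x'$ are independent of each other and of the edges inside $T$. Chernoff's bound gives $\P(d_1J(x_i)>v)\le e^{-v}$ for $v\ge0$. For small $\delta$ it also gives $\P(y\text{ is thin})\le e^{-d_2/(1+\omega)}$. Therefore $\E e^{\operatorname{cost}(T)/(1+\omega)}\le C^s$.

The expected number of subtrees with $s$ vertices is at most $N(Cd)^s$, and $(Cd)^{Cr\tau}=N^{o(1)}$. So with probability tending to one, every block has cost at most $(1+2\omega)\log N$. In \eqref{eq:godsil} we then have
\[
k+\gamma^{-1}\sum J(x_i)\le(1+3\omega)\tau,\qquad k\sum_ie_i=o(\tau^2).
\]
Hence $s_+^{-2}\le(1+3\omega)\Phi((1+3\omega)\tau)$.

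\subsection{Upper bound on $s_+$}
Let $(k,x)$ attain $\Phi((1-\omega)\tau)$. Then $\sum_lx_l\le C\tau$. We find the corresponding path in $G$.

\emph{Step 1: sturdy columns.} Let $H=\lceil2\log\log N\rceil$, and consider a tree of depth $2H$ rooted at a column. Columns at depth $2H$ are \emph{sturdy}. A row is sturdy if it has at least $d_1-\eps d$ children and all of them are sturdy. Any other column is sturdy if it has at most $d_2+\eps d$ children, of which at least $d_2-\eps d$ are sturdy.

In the Poisson Galton--Watson tree, a column fails to be sturdy with probability at most $e^{-cd}$, at every height. Indeed, if this holds at one height, then the rows above fail with probability $o(1)$, and Chernoff's bound gives the claim at the next height.

\emph{Step 2: existence of the path.} With probability tending to one, $G$ contains a path $i_1,y_1,\dots,i_k,y_k$ with the following properties. The columns $y_l$ have no neighbours off the path. The row $i_l$ has $\lceil x_ld_1\rceil$ neighbours off the path. Exploring these for $2H$ further generations reveals disjoint trees with sturdy roots.

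To see this, make $\lceil N^{1-\omega/2}\rceil$ trials. A trial starts at an untouched column $y_k$ and reveals all edges at $y_k,i_k,y_{k-1},\dots$ in turn, taking for $y_{l-1}$ the first new neighbour of $i_l$. It then explores the attached trees. It fails as soon as a degree on the path is wrong or a previously touched vertex is met.

With probability $1-o(1)$ no degree exceeds $(\log N)^2$. As long as no such degree has been seen, each trial touches $N^{o(1)}$ vertices. So at most $N^{1-\omega/2+o(1)}$ vertices are ever touched. Given the past, each required degree on the path therefore has its Poisson probability up to a factor $1+O(N^{-\omega/3})$. By Stirling's formula, the path is completed with probability at least
\[
\tfrac12\exp\Big(-kd_2-d_1\sum_lJ(x_l)-C\sum_l\log(x_ld)\Big)\ge N^{-1+\omega-o(1)} .
\]
There are at most $C\log N$ attached trees. They can be coupled with independent Galton--Watson trees, with error $N^{-\omega/3}$. In those trees all roots are sturdy with probability at least $(1-e^{-cd})^{C\log N}=N^{-o(1)}$. Each trial thus succeeds with conditional probability at least $N^{-1+\omega-o(1)}$, and the claim follows.

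\emph{Step 3: the kernel avoids the path.} Let $\phi\in\ker A$. If $\phi$ is nonzero at a sturdy column, then each sturdy child row has a sturdy child at which $\phi$ is nonzero. Suppose that $\phi$ is nonzero at the root of an attached tree. Then its support contains at least $2^H>\log N$ columns that are linked through common rows. These lie in $\cS$, and hence in a single block, which is impossible. So $\phi$ vanishes at all these roots. The rows $i_1,i_2,\dots$ then force $\phi_{y_1}=\phi_{y_2}=\dots=0$.

\emph{Step 4: the test vector.} Define $g_0=0$ and
\[
\frac1{g_{j+1}}=2\eps d+\frac{d_2}{1+(d_1-\eps d)g_j}.
\]
A value $v$ at a sturdy column of height $2j\ge2$ can be extended to its descendants, with value zero at depth $2H$, so that the descendant rows contribute at most $v^2/g_j$ to $\|Au\|^2$. This follows by induction: use the equality case of \eqref{eq:CS} at $\lceil d_2-\eps d\rceil$ sturdy child rows, and extend by zero below the other child rows.

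The sequence $g_j$ increases, and for $\eps=0$ it converges geometrically to $1/(d_2-d_1)$. So for small $\eps$ we have $g_H\ge(1-\omega)/(d_2-d_1)$. Using the equality case once more at each row $i_l$, any values $v_l=u_{y_l}$ on the path extend to a vector $u$ with
\[
\|Au\|^2\le\sum_{l=1}^k\frac{(v_{l-1}+v_l)^2}{(1-2\omega)\rho(x_l)},\qquad v_0=0 .
\]
The inverse of the map $v\mapsto(v_{l-1}+v_l)_l$ is $\mathsf L$, up to conjugation by signs. So for a suitable unit vector $v$, the right side equals $1/((1-2\omega)\Gamma(x))$. By Step 3, $\dist(u,\ker A)\ge1$. Hence
\[
s_+^{-2}\ge(1-2\omega)\Phi((1-\omega)\tau).
\]
This completes the proof of \eqref{eq:sandwich}. Part (1) of Theorem~\ref{thm:plus} follows by continuity.

\subsection{The subcritical limit}
For part (2) it remains to show that $\Phi(\tau)/\tau^2\to\kappa(\gamma)$. Since $\Gamma(x)=\|\diag(\sqrt{\rho(x_l)})\,\mathsf L^\top\|^2$,
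\[
\Gamma(x)=\max_{F_{k+1}=0}\ \frac{\sum_{l\le k}\rho(x_l)F_l^2}{\sum_{l\le k}(F_l-F_{l+1})^2}.
\]
Take $x$ and $F$ as in the definition of $\kappa$, and sample them at $k=\lfloor(1-\omega)\tau/(1+\gamma^{-1}\int J(x))\rfloor$ equally spaced points. Letting $\tau\to\infty$ and then $\omega\to0$ gives $\liminf\Phi(\tau)/\tau^2\ge\kappa$.

Conversely, take a discrete maximizer. Regard $x$ as a step function on $[0,1]$, interpolate $F$ linearly, and normalize so that $\int(F')^2=1$. Then $|F|\le1$, and $F^2$ varies by at most $2k^{-1/2}$ on each step. Therefore
\[
\Phi(\tau)=k\sum_l\rho(x_l)F_l^2\le k^2\int_0^1\rho(x)F^2+2\sqrt k\sum_l\rho(x_l)\le\kappa\tau^2+C\tau^{3/2}.
\]
This completes the proof of Theorem~\ref{thm:plus}. \qed

\appendix

\section{Facts about bipartite Erd\H{o}s--R\'enyi graphs}\label{app:graph}

By Cayley's formula, for $j\in\{-1,0,1\}$ the expected number of connected subgraphs of $G$ with $s$ vertices and $s+j$ edges is at most
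\begin{equation}\label{eq:cayley}
\binom Ns s^{s-2}s^{2(j+1)}p^{s+j}\le N^{-j}(Cd)^{s+j}.
\end{equation}
A tangled graph contains such a subgraph with $j=1$ and $s\le C\ell$. Since $(Cd)^{C\ell}=N^{o(1)}$, the graph $G$ is tangled with probability at most $N^{-1/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
The first bound is $(1-p)^n\ge e^{-2np}$. For $i+1\le d_2$,
\[
\frac{d_2}{i+1}\le\frac{\P(D=i+1)}{\P(D=i)}=\frac{(n-i)p}{(i+1)(1-p)}\le\frac{2d_2}{i+1}.
\]
The left inequality gives the second bound. The right one gives $\nu(i+1)\le3d_2\nu(i)/(i+1)$. Now use $(k+j)!/k!\ge((k+j)/e)^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Start with the singletons of $\cV$. While two blocks are within distance $2r+1$, merge a closest pair together with a shortest path between them. A final block $T$ containing $q$ atypical vertices has at most $(2r+1)q$ vertices.

Extend a spanning tree of $T$ to its $r$-neighbourhood by breadth-first search. If an edge of the neighbourhood is left over, we obtain a unicyclic subgraph with $s\le5rq$ vertices, $q$ of which are atypical.

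Fix a tree or unicyclic graph with $s\le5rq$ vertices, mark $q$ of them, and condition on its presence in $G$. At most $4s/(\eps d)\le q/2$ of its vertices have degree above $\eps d/2$ in it. Among the other marked vertices, at least $q/4$ lie on one side of $G$, and their edges are independent. So all marked vertices are atypical with probability at most $e^{-cdq}$.

Now use \eqref{eq:cayley} and $r\log d=o(d)$. The expected number of such unicyclic subgraphs is at most $\sum_{q\ge1}e^{-cdq/2}$. The expected number of such trees with $q>C\log N/d$ is at most $N\sum_{q>C\log N/d}e^{-cdq/2}\le1/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Explore the balls by breadth-first search. While fewer than $N^{1/10}$ vertices have been touched, one step meets a touched vertex, or fails to couple with its Poisson law, with probability $O(N^{-4/5})$. With probability $1-O(1/N)$, all offspring numbers in the truncated trees are at most $(\log N)^2$. These trees then have $(\log N)^{O(r)}=N^{o(1)}$ vertices.
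\end{proof}

\section{Deferred proof in Section~\ref{sec:loc}}\label{app:defect}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
(1) Let $f=\Theta(D'-\bar d)$. Since $|\Theta(s)-1+s/a|\le Cs^2/d^2$, we have $|\E f-1|\le C/d$. Let $D''$ be an independent copy of $D'$. Symmetrization and the Lipschitz bound on $\Theta$ give
\[
\E e^{\lambda(f-\E f)}\le\E\cosh\big(C\lambda(D'-D'')/d\big)\le\exp\big(2d_2(\cosh(C\lambda/d)-1)\big)\le e^{C\lambda^2/d}.
\]

(2) The number of spoiled columns is at most the sum of $1+D_x$ over the defective vertices. By the Cauchy--Schwarz inequality, it suffices to show that, for any $L$, a given vertex $x$ is defective with probability $O(e^{-Ld})$ when $K$ is large.

We have $\P(D_x>Kd)\le e^{-Ld}$ for large $K$. The probability that some other vertex shares at least $Q$ neighbours with $x$ is at most $N(Np^2)^Q\le e^{-Ld}$, for a suitable constant $Q$. We exclude these two events.

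Given the edges at $x$, the degrees of its neighbours are independent. Part (1) with $\lambda=\pm\sqrt d$ bounds the probability of $|\zeta_x|>\eta d/2$ by $2\exp(CKd-\eta d^{3/2}/2)$.

Next condition on the edges at $x$ and at its neighbours, and let $S$ be the sphere of radius two. The variables $f_z$ with $z\in S$ are independent, and part (1) applies to each of them. Moreover,
\[
\sum_{x'\sim x}|\zeta_{x'}|\le\frac2\eta D_x+\max\sum_{z\in S}c_z(f_z-1).
\]
The maximum is over the $2^{D_x}$ choices of signs for the neighbours of $x$, and $c_z$ is the sum of the signs of the common neighbours of $x$ and $z$. Thus $|c_z|\le Q$. For $K\ge4/\eta$, the third condition for being defective therefore has probability at most
\[
e^{-K^2d/2}\,\E\big[2^{D_x}e^{C|S|/d}\big]\le e^{-K^2d/2}\,\E\,C^{D_x}\le e^{Cd-K^2d/2},
\]
where we used $|S|\le\sum_{x'\sim x}(D_{x'}-1)$. The constants here do not depend on $K$, so (2) follows.

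(3) It again suffices to bound the probability that $x$ is ever defective. Its status at time $t$ depends only on $\lfloor tp\rfloor$ and on the edges at $B_2(x)$ in $G_t$. By Chernoff's bound, $B_2(x)$ has more than $d^4$ vertices in $G$ with probability at most $e^{-Ld}$.

Divide $\{0,\dots,n\}$ into at most $Cd^6$ intervals of length at most $n/d^6$, on each of which $\lfloor tp\rfloor$ is constant. Suppose that $x$ first becomes defective at a time when $|B_2(x)|\le d^4$. With conditional probability at least $1-d^4pn/d^6\ge1/2$, no new row attaches to $B_2(x)$ during the rest of the current interval. Then $x$ is still defective at the end of that interval. By the estimate in (2), the probability that $x$ is ever defective is $O(d^6e^{-Ld})$. Since $L$ was arbitrary, (3) follows.
\end{proof}

\end{document}
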